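# Group factor analysis with an unknown sharing pattern: identification, optimal recovery and oracle inference

Claude

*Autonomous unpublished manuscript*

## Abstract

Group factor models usually take each factor to be either global or confined to one group. We let each factor act on an unknown subset of the $M$ groups and determine when this sharing pattern can be learned. The factors may be correlated and may outnumber the $T$ periods. The pattern is identified whenever the factors acting on any two groups are linearly independent. We give a polynomial-time procedure that recovers it exactly. When the number of factors per group is bounded, matching lower bounds hold for all sample sizes, numbers of groups and factor strengths. With strong factors and $n$ series per group, recovery is possible for factor correlations up to $1-\Delta$, where $\Delta$ is of order $n^{-1}(\sqrt{\log M/T}+\log M/T)$, provided the errors split into six independent blocks. Under unrestricted weak dependence, the boundary is instead $n^{-1}(1+\log M/T)+T^{-2}$. For fixed $M$, least squares under the recovered pattern is first-order equivalent to regression on the true factors and loadings, which yields central limit theorems.

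## 1 Introduction

Large panels are often assembled from groups of series, such as countries, industries or measurement platforms. Factor models summarize a panel by a few latent variables (Bai, 2003). Group factor models refine this summary by separating global factors, which act on every group, from local factors, which act on one.

Data need not respect this dichotomy. A monetary shock may reach only the members of a currency union. An energy shock may move several industries and spare the rest. A biological pathway may be visible in three assays out of five. In each case the first question is which groups share which factors, and there are $2^M-1$ possible answers for every factor.

Earlier work falls into three lines. The first estimates global and local factors in econometric panels (Breitung and Eickmeier, 2016; Lin and Shin, 2022; Chen, 2023; Choi, Lin and Shin, 2023; Hu, Li and Wang, 2025). Within this line, Andreou et al. (2019) test whether two groups share a factor. Kong et al. (2026) derive central limit theorems for joint least squares. Their restrictions exclude factors shared by only some groups, an extension that they leave open. The second line studies optimal estimation of the subspace common to all groups when the ranks are given (Yang and Ma, 2025; Li and Lyu, 2025; Song, Yang and Ma, 2026). The third allows partial sharing. It uses sparsity priors (Klami et al., 2015; Zhao et al., 2016), orthogonal factors (Gaynanova and Li, 2019), or a pass through the subsets of groups (Choi and Jung, 2022; Yi, Wong and Gaynanova, 2023; Prothero et al., 2024). To our knowledge, none of these works determines when the pattern can be recovered, or whether this can be done in time polynomial in $M$.

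In this paper, we answer both questions. First, we identify the pattern without orthogonality restrictions. Second, we find the minimax boundary for exact recovery and attain it in polynomial time. The lower bounds on the separation between factors apply even to estimating the number of global factors. Third, we prove oracle central limit theorems for least squares under the estimated pattern, which supplies the extension left open by Kong et al. (2026).

Section 2 presents the model, its identification and the estimators. Section 3 gives the theoretical results and the algorithms, and Section 4 concludes. All proofs are in the Supplementary Material at the end.

## 2 Model, Identification and Estimation

### 2.1 Group Factor Model

There are $M\ge2$ groups. Group $m$ contains $N_m$ series observed over $T$ periods, and $N=\sum_mN_m$. Factor $j\le r$ is a vector $f_j\in\mathbb R^T$ that acts on a nonempty set $S_j\subseteq[M]$ of groups, called its *support*. The *sharing pattern* is the multiset $\{S_1,\dots,S_r\}$.

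Put $A_m=\{j:m\in S_j\}$ and $r_m=|A_m|$, and let $F_m$ have columns $f_j$, $j\in A_m$. The $N_m\times T$ data matrix of group $m$ satisfies
$$
Y_m=X_m+E_m,\qquad X_m=\Lambda_mF_m', \tag{1}
$$
where $\Lambda_m$ and $F_m$ are nonrandom and have full column rank. Stacking the groups gives $Y=\Psi F'+E$, where column $j$ of $\Psi$ vanishes outside the groups in $S_j$.

We know only an upper bound $s\ge1$ on the $r_m$, and $r_m=0$ is allowed. The usual model is the case in which each $S_j$ is $[M]$ or a singleton.

### 2.2 Identification Restrictions

Let $V_m$ be the row space of $X_m$. A *representation* is a choice of factors and supports such that $\{f_j:j\in A_m\}$ is a basis of $V_m$ for every $m$. It is *separated* if $\{f_j:j\in A_m\cup A_{m'}\}$ is linearly independent for all $m,m'$. Separation involves two groups at a time, so it permits $r>T$.

Call an invertible matrix $H$ *admissible* if $H_{kj}=0$ unless $S_k\supseteq S_j$. The inverse of such a matrix is admissible, and $(\Psi,F)\mapsto(\Psi(H^{-1})',FH)$ preserves the model and the pattern. For nonempty $S\subseteq[M]$, put
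$$
V_S=\bigcap_{m\in S}V_m,\qquad g(S)=\#\{j:S_j\supseteq S\}.
$$

**Proposition 1.** *Suppose there is a separated representation with $r$ factors. Then $V_S=\operatorname{span}\{f_j:S_j\supseteq S\}$, and this space has dimension $g(S)$. Every representation has at least $r$ factors. Any representation with exactly $r$ factors has the same pattern and, after relabelling, has factor matrix $FH$ with $H$ admissible.*

In particular, all separated representations have the same pattern. The identity for $V_S$ is also a standard step in uniqueness proofs for sparse dictionaries (Hillar and Sommer, 2015).

### 2.3 Rank Tests and Least Squares Method

We estimate $g(S)$ directly only for $|S|\le s+1$. Algorithm 1 in Section 3.3 converts these values into the pattern.

Suppose that for each group we have two matrices $Z_m^1,Z_m^2$ whose columns estimate vectors spanning $V_m$. Let $Q_{\{m\}}=Z_m^{1\prime}Z_m^2$. For $|S|\ge2$, let $Q_S$ have blocks
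$$
\big(\mathbf 1\{m=m'\}-|S|^{-1}\big)Z_m^{1\prime}Z_{m'}^2,\qquad m,m'\in S.
$$
Write $\operatorname{rk}_\tau$ for the number of singular values exceeding $\tau$, and set
$$
\hat g(\{m\})=\operatorname{rk}_\tau Q_{\{m\}},\qquad
\hat g(S)=\sum_{m\in S}\hat g(\{m\})-\operatorname{rk}_\tau Q_S\quad(|S|\ge2).
$$

To construct the $Z_m^a$, fix two disjoint sets of series in each group and three disjoint sets of periods. Each set has at least $s$ elements. Let $Y_m^{ab}$ be the resulting blocks, for $a\le2$ and $b\le3$. For an error probability $\alpha\le1/4$, put $L=\log(M/\alpha)$. The constant $K_0$ below depends only on $s$.

**Split-sample test.** If $N_m\le T$, let $\hat U_m^1$ and $\hat U_m^2$ be the first $s$ left and right singular vectors of $Y_m^{11}Y_m^{21\prime}$. If $N_m>T$, let $\hat W_m^a$ be the first $s$ left singular vectors of $Y_m^{a1\prime}Y_m^{a2}$. Then let $\hat U_m^a$ have $s$ orthonormal columns whose span contains the columns of $Y_m^{a1}\hat W_m^a$. In both cases take
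$$
Z_m^a=Y_m^{a3\prime}\hat U_m^a,\qquad \tau=K_0(\sqrt{TL}+L).
$$
Removing noise bias by multiplying independent blocks is the idea of the cross-data-matrix method of Yata and Aoshima (2010).

**Principal component test.** Let $\bar Y_m$ be $Y_m$ restricted to the third set of periods. Retain the singular values of $\bar Y_m$ whose squares exceed $K_0(N_m+T+L)$, and let $\hat\lambda_m$ be the smallest one retained. Let $Z_m^1=Z_m^2$ contain the corresponding right singular vectors, and take
$$
\tau=K_0\max_m\big\{(T+L)/\hat\lambda_m^2+N_m^2/\hat\lambda_m^4\big\}.
$$
Groups with no retained value are omitted from the maximum.

Given the estimated pattern, we minimize
$$
\|Y-\Psi F'\|_F^2 \tag{2}
$$
over all $F$ and all $\Psi$ with the prescribed zeros.

We close this section with notation. The $j$th largest singular value is $\sigma_j(\cdot)$, the spectral norm is $\|\cdot\|$, and $\delta=\min\{N,T\}$. The rows of $\Psi$ and $F$ are $\psi_i'$ and $\varphi_t'$. The symbols $c,C$ denote positive constants, and $C_s$ denotes a constant bounded by a polynomial in $s$.

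## 3 Theoretical Results

### 3.1 Exact recovery of the sharing pattern

**Assumption 1.**
(i) $\sigma_{r_m}(X_m^{ab})\ge\lambda_m>0$ for all $a,b$ and all $m$ with $r_m\ge1$.
(ii) Restrict the factors to the third set of periods and scale them to unit length. For all $m,m'$, the Gram matrix of the factors in $A_m\cup A_{m'}$ has smallest eigenvalue at least $\Delta\in(0,1]$.

**Assumption 2.** $\mathbb E\exp\langle B,E\rangle\le\exp(\|B\|_F^2/2)$ for every fixed matrix $B$.

**Assumption 3.** The six arrays $(E_m^{ab})_{m\le M}$, $a\le2$, $b\le3$, are independent.

Assumption 1(i) measures factor strength. Strong factors have $\lambda_m^2\asymp N_mT$, and no upper bound on the signal is imposed. Assumption 1(ii) quantifies separation. For two factors with uncentered correlation $\rho$, the smallest eigenvalue is $1-|\rho|$.

Assumption 2 says that the errors are jointly sub-Gaussian, with a known bound on their scale normalized to one. It allows heteroskedasticity and weak dependence across series, periods and groups. Assumption 3 leaves the dependence within each block unrestricted. The blocks need not exhaust the data, so finite-range dependence can be handled by leaving gaps.

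**Theorem 1.** *There are constants $K_0,K$, polynomial in $s$, with the following property. Suppose that Assumptions 1–3 hold and that every group with $r_m\ge1$ satisfies*
$$
\lambda_m^2\ge K\sqrt{N_mT},\qquad
\Delta\ge K\,\frac{\lambda_m^2+N_m}{\lambda_m^4}\,(\sqrt{TL}+L). \tag{3}
$$
*Then Algorithm 1 with the split-sample test returns the sharing pattern with probability at least $1-\alpha$.*

**Theorem 2.** *Under Assumptions 1–2 alone, the same conclusion holds for the principal component test, with (3) replaced by*
$$
\Delta\ge K\Big(\frac{T+L}{\lambda_m^2}+\frac{N_m^2}{\lambda_m^4}\Big). \tag{4}
$$

Neither procedure uses $\lambda_m$, $\Delta$ or the numbers of factors. The next theorem shows that, for bounded $s$, both conditions are necessary up to constants.

Let all groups have the same even size $n$, let $T\ge6$ be a multiple of three, and form the blocks from halves and thirds. Let $\mathcal C(\lambda,\Delta)$ be the class of models satisfying Assumption 1 with $\lambda_m=\lambda$.

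**Theorem 3.** *Let $\Delta\le1/2$. There is an absolute constant $c>0$ such that, in each case below, every estimator of the pattern errs with probability at least $1/3$ for some model in $\mathcal C(\lambda,\Delta)$.*

*(i) The errors are independent $N(0,1)$, and either*
$$
\lambda^2\le c\sqrt{nT}\qquad\text{or}\qquad
\Delta\le c\,\frac{\lambda^2+n}{\lambda^4}\big(\sqrt{T\log M}+\log M\big).
$$

*(ii) The errors range over the centered Gaussian laws with covariance at most the identity, and*
$$
\Delta\le c\Big(\frac{T+\log M}{\lambda^2}+\frac{n^2}{\lambda^4}\Big).
$$

*Under either condition on $\Delta$, the conclusion also holds for estimators of the number of global factors.*

For strong factors, Theorems 1–3 give the following boundaries.

| Errors | Order of the smallest gap $\Delta$ that permits recovery |
|---|---|
| Independent Gaussian, or Assumptions 2–3 | $n^{-1}\big(\sqrt{\log M/T}+\log M/T\big)$ |
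| Assumption 2 only | $n^{-1}\big(1+\log M/T\big)+T^{-2}$ |

We now compare with existing results. For $M=2$, the first row is $1/(n\sqrt T)$. This is the scale on which the statistic of Andreou et al. (2019) fluctuates, under restrictions on the relative growth of $n$ and $T$. Theorem 3 shows that this scale is optimal. Theorem 1 extends it to any number of groups, with no relative growth restriction and no bias to estimate. The second row shows that no method can reach it under weak dependence alone.

Yang and Ma (2025, Section 3) argue that, for two square matrices, sharing is undetectable once $\Delta\ll\sqrt T/\lambda$. Their reduction discards an off-diagonal block of the data. Theorem 1 shows that gaps of the much smaller order $\sqrt T/\lambda^2$ are detectable when $\lambda^2\gg T$.

**Remark 1.** For fixed $M$ and $\Delta$, Theorem 1 applies when $\sqrt{nT}\ll\lambda^2\ll T$. The pattern can therefore be recovered at signal strengths too low for consistent estimation of the factors themselves.

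### 3.2 Asymptotic distributions of the estimated factors and loadings

**Assumption 4.** The numbers $M$ and $s$ are fixed, the entries of $\Psi$ and $F$ are bounded, and Assumption 1 holds with $\lambda_m^2\ge cNT$ and $\Delta\ge c$.

Define the infeasible regression estimators
$$
\tilde F=Y'\Psi(\Psi'\Psi)^{-1},\qquad \tilde\Lambda_m=Y_mF_m(F_m'F_m)^{-1},
$$
and assemble the $\tilde\Lambda_m$ into $\tilde\Psi$. For a series $i$ in group $m$, let $\psi_{m,i}$ and $\varphi_{m,t}$ be the subvectors indexed by $A_m$. With $\sigma_{it}^2=\operatorname{Var}(e_{it})$, put
$$
\Omega_t=(\Psi'\Psi)^{-1}\Big(\sum_i\sigma_{it}^2\psi_i\psi_i'\Big)(\Psi'\Psi)^{-1},
$$
$$
\Xi_i=(F_m'F_m)^{-1}\Big(\sum_t\sigma_{it}^2\varphi_{m,t}\varphi_{m,t}'\Big)(F_m'F_m)^{-1}.
$$

**Theorem 4.** *Let Assumptions 2 and 4 hold and let $N,T\to\infty$. Estimate the pattern as in Theorem 2 with $\alpha=1/\delta$. Let $(\hat\Psi,\hat F)$ be a global minimizer of (2) or the output of Algorithm 2. After relabelling and an admissible transformation,*
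$$
N^{-1/2}\|\hat\Psi-\tilde\Psi\|_F+T^{-1/2}\|\hat F-\tilde F\|_F=O_p(\delta^{-1}).
$$
*If the errors are also independent with $\sigma_{it}^2\ge c$, then for each $i$ and $t$,*
$$
\Omega_t^{-1/2}(\hat\varphi_t-\varphi_t)\xrightarrow{d}N(0,I_r)\quad\text{if }\sqrt N/T\to0,
$$
$$
\Xi_i^{-1/2}(\hat\psi_{m,i}-\psi_{m,i})\xrightarrow{d}N(0,I_{r_m})\quad\text{if }\sqrt T/N\to0.
$$

Theorem 4 needs neither orthogonal factors nor orthogonal loadings. Under independent Gaussian errors with a common variance, $\Omega_t$ is the Cramér–Rao bound for known loadings. Asymptotically, nothing is then lost by not knowing the pattern.

### 3.3 Computational issues

The recursion in Step 2 below adapts the reconstruction of coverage functions by Chakrabarty and Huang (2012). Step 1 keeps every statistical test small, so that the noise does not accumulate over groups.

**Algorithm 1** (sharing pattern).

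1. To evaluate $\hat g(S)$ for a large set $S$, start with a singleton $S'\subseteq S$. Scan the other elements of $S$, and add one to $S'$ whenever this lowers $\hat g(S')$. Stop when the value is at most zero or the scan ends, and return $\hat g(S')$.
2. Start with an empty list. For $k=1,\dots,M$, go through the distinct sets $B$ in the list by decreasing size, ending with $B=\emptyset$, and compute
$$h(B)=\hat g(B\cup\{k\})-\sum_{B'\supsetneq B}h(B').$$
Then replace $h(B)$ copies of each listed $B$ by $B\cup\{k\}$, and append $h(\emptyset)$ copies of $\{k\}$.
3. Return the list. Abort if an update is impossible or the list exceeds $sM$ entries.

**Proposition 2.** *(i) If $\hat g(S)=g(S)$ for $1\le|S|\le s+1$, then Algorithm 1 returns the pattern. It uses $O(sM^3)$ rank tests on matrices of order at most $s(s+1)$.*

*(ii) Without separation, finding the smallest number of factors in a representation is NP-hard, even for noiseless data with $s=2$ and $T=3$.*

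For (2), we use alternating regressions, as in Breitung and Eickmeier (2016), with a starting value adapted to the pattern.

**Algorithm 2** (least squares).

1. Let $\hat P_m$ project onto the first $r_m$ right singular vectors of $Y_m$. For each support $S$, let $\hat V_S$ be the span of the first $g(S)$ eigenvectors of $\sum_{m\in S}\hat P_m$.
2. In order of decreasing $|S_j|$, choose a unit vector $\check f_j\in\hat V_{S_j}$ orthogonal to all earlier $\check f_k$ with $S_k\supseteq S_j$. Regress each group on its factors to obtain loadings.
3. Minimize (2) alternately over $F$ and over $\Psi$. Stop when the next step would lower (2) by at most $1/\delta$.

Algorithm 2 stops after at most $2+\delta\|Y\|_F^2$ steps.

## 4 Conclusion

The sharing pattern of a group factor model can be learned in polynomial time at the minimax boundary, and least squares under the learned pattern has oracle limiting distributions. Three limitations remain. The bounds match only up to factors polynomial in $s$. The tests need an upper bound on the error scale, and their constants have not been calibrated numerically. Finally, the recovery theorems allow any $M$, whereas the central limit theorems keep $M$ fixed.

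## Supplementary Material

### A. Proofs of Propositions 1 and 2

**Proof of Proposition 1.** For $x\in V_m$, let $c(x)\in\mathbb R^r$ be its coefficient vector in the basis $\{f_j:j\in A_m\}$, padded with zeros. By separation, $c(x)$ does not depend on which group containing $x$ is used. This gives the formula for $V_S$.

Let $(f_j^*,S_j^*)$ be another representation. The vectors $c(f_j^*)$ with $m\in S_j^*$ form a basis of the coordinate subspace $\mathbb R^{A_m}$. Hence the $c(f_j^*)$ together span $\mathbb R^r$, and there are at least $r$ of them.

If there are exactly $r$, they are the columns of an invertible matrix $H$. The space $\bigcap_{m\in S}\mathbb R^{A_m}$ is then spanned by the columns with $S_j^*\supseteq S$. So both representations have the same function $g$, which determines the pattern by Möbius inversion. After relabelling, $c(f_j^*)\in\bigcap_{m\in S_j}\mathbb R^{A_m}$, which says that $H$ is admissible. ∎

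**Proof of Proposition 2.** (i) In Step 1, the value starts at no more than $s$ and falls with each addition. Thus only sets of size at most $s+1$ are tested. A skipped group contains every factor common to the current $S'$, so the returned value is $g(S)$.

Suppose that before round $k$ the list consists of the nonempty sets $S_j\cap[k-1]$. The counts
$$h(B)=\#\{j:S_j\cap[k-1]=B,\ k\in S_j\}$$
satisfy $g(B\cup\{k\})=\sum_{B'\supseteq B}h(B')$. Step 2 solves this triangular system, so the list is correct after round $k$. There are $M$ rounds, at most $sM+1$ evaluations per round, and at most $M$ tests per evaluation.

(ii) It is NP-hard to find the smallest number of lines covering given rational points in the plane (Megiddo and Tamir, 1982). Write the $q$ distinct points as $p_i=(x_i,y_i,1)'$. Lines through $p_i$ correspond to directions in $V_i=p_i^\perp$. Choose a rational $v_i\in V_i$ that lies in no other $V_l$, and form $2q$ groups with spaces $V_i$ and $\operatorname{span}(v_i)$.

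A representation contains a multiple of every $v_i$. For each $i$, it also contains a vector of $V_i$ proportional to no $v_l$, and these vectors give a cover. Conversely, a smallest cover can avoid the lines $v_i$, since each covers just one point. Together with the $v_i$, it gives a representation. The smallest number of factors is therefore $q$ plus the covering number. ∎

### B. Three lemmas

The first lemma projects the noise onto the signal space before applying a perturbation bound, in the spirit of Cai and Zhang (2018).

**Lemma 1.** *Let $Y_a=X_a+G_a$ for $a=1,2$. Suppose that $X_1$ and $X_2$ have the same column space, of dimension $d$ and with projector $\Pi$. Suppose also that*
$$
\sigma_d(X_a)\ge\lambda,\qquad\|\Pi G_a\|\le\eta_1\le\lambda/2,\qquad\|G_1'(I-\Pi)G_2\|\le\eta_2.
$$
*Then $Q=Y_1'Y_2$ satisfies*
$$\sigma_d(Q)\ge\lambda^2/4-\eta_2,\qquad \sigma_{d+1}(Q)\le\eta_2.$$
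*For $k\ge d$, every unit vector in the row space of $X_1$ is within $\eta_1/\lambda+12\eta_2/\lambda^2$ of the span of the first $k$ left singular vectors of $Q$. When $d=0$, only the bound on $\sigma_{d+1}$ is asserted.*

**Proof.** Write $Q=A+G_1'(I-\Pi)G_2$ with $A=Y_1'\Pi Y_2$. Both matrices $\Pi Y_a$ have $d$ singular values at least $\lambda/2$. Hence $A$ has rank $d$ and $\sigma_d(A)\ge\lambda^2/4$. Weyl's inequality gives the first claim.

Let $P$ project onto the first $k$ left singular vectors. Then
$$\|(I-P)A\|\le\sigma_{k+1}(Q)+\eta_2\le2\eta_2.$$
A unit vector in the row space of $X_1$ has the form $u=X_1'w$, with $w=\Pi w$ and $\|w\|\le1/\lambda$. The vector $u^*=Y_1'w$ lies in the column space of $A$, and $\|u^*-u\|\le\eta_1/\lambda\le1/2$. Therefore $\|(I-P)u^*\|\le2\eta_2\cdot(3/2)\cdot4/\lambda^2$. ∎

Call a random matrix $G$ *standard* if $\mathbb E\exp(u'Gv)\le\exp(\|u\|^2\|v\|^2/2)$ for all vectors $u,v$. Submatrices of $E$ are standard. The property survives transposition and multiplication by fixed matrices of norm at most one.

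**Lemma 2.** *Let $G_1,G_2$ be standard, with $p$ rows and at most $q$ columns, and let $x\ge1$. With probability at least $1-e^{-x}$,*
$$\|G_1\|\le C\sqrt{p+q+x}.$$
*If $G_1$ and $G_2$ are independent, then with probability at least $1-e^{-x}$,*
$$\|G_1'G_2\|\le C\{\sqrt{p(q+x)}+q+x\}.$$

**Proof.** The first bound follows from the sub-Gaussian tail and $1/4$-nets of the two unit spheres.

For the second, fix unit vectors $u,v$ and let $\xi\sim N(0,I_p)$ be independent of the matrices. For $|t|\le1/2$,
$$
\mathbb Ee^{tu'G_1'G_2v}\le\mathbb Ee^{t^2\|G_2v\|^2/2}=\mathbb Ee^{t\xi'G_2v}\le\mathbb Ee^{t^2\|\xi\|^2/2}\le e^{pt^2}.
$$
Hence $\mathbb P(u'G_1'G_2v>2\sqrt{py}+4y)\le e^{-y}$. Take $y=x+2q\log9$ and a union bound over $1/4$-nets. ∎

In the setting of Lemma 1, with independent standard noise matrices, Lemma 2 allows
$$
\eta_1=C\sqrt{d+q+x},\qquad\eta_2=C\{\sqrt{p(q+x)}+q+x\}. \tag{5}
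$$

In the rest of this section and in Sections C and D, the $f_j$ and $V_m$ are restricted to the third set of periods, and $\|f_j\|=1$.

**Lemma 3.** *Let $x_m\in V_m$, $m\in S$, have average $\bar x$. There is a vector $x\in\operatorname{span}\{f_j:S_j\supseteq S\}$ such that*
$$
\sum_{m\in S}\|x_m-x\|^2\le\frac{8s|S|}{\Delta}\sum_{m\in S}\|x_m-\bar x\|^2 .
$$

**Proof.** Let $D$ be the sum on the right, and choose $m_0$ with $\|x_{m_0}-\bar x\|^2\le D/|S|$. Then $\sum_m\|x_m-x_{m_0}\|^2\le2D$.

Write $x_{m_0}=\sum_{j\in A_{m_0}}c_jf_j$, and let $x$ retain the terms with $S_j\supseteq S$. Assumption 1(ii) gives
$$\|x_m-x_{m_0}\|^2\ge\Delta\sum_{j\in A_{m_0}\setminus A_m}c_j^2.$$
Each discarded index is absent from some $A_m$ with $m\in S$. Thus $\|x_{m_0}-x\|^2\le2sD/\Delta$, and $\sum_m\|x_m-x\|^2\le4D+4s|S|D/\Delta$. ∎

For $2\le|S|\le s+1$, let $J$ be the orthogonal projector $(x_m)_{m\in S}\mapsto(x_m-\bar x)_{m\in S}$, and put $d_S=\sum_{m\in S}r_m-g(S)$. For $S=\{m\}$, put $J=I$ and $d_S=r_m$. Lemma 3 shows that
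$$
J\text{ restricted to }\prod_{m\in S}V_m\text{ has rank }d_S\text{, and its nonzero singular values are at least }\frac{\sqrt\Delta}{4s}. \tag{6}
$$
With $\mathbf Z^a=\operatorname{diag}(Z_m^a:m\in S)$, we have $Q_S=(J\mathbf Z^1)'(J\mathbf Z^2)$. By Proposition 2(i), Theorems 1 and 2 follow once $\operatorname{rk}_\tau Q_S=d_S$ for all $1\le|S|\le s+1$.

There are at most $M^{s+1}$ such sets. We use Lemma 2 with $x=(s+4)L$, so that a union bound covers all its applications in either proof with probability at least $1-\alpha$.

### C. Proof of Theorem 1

**Step 1: the estimated loading directions retain the signal.** Fix $m$ with $r_m\ge1$. Let $U^a$ be an orthonormal basis for the column space shared by the blocks $X_m^{ab}$, $b\le3$. We claim that
$$
\sigma_{r_m}(U^{a\prime}\hat U_m^a)\ge\frac{\lambda_m}{C_s\sqrt{\lambda_m^2+N_m}}. \tag{7}
$$
Since $\Delta\le1$, condition (3) implies
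$$
\lambda_m^2\ge\sqrt K\max\{\sqrt{N_mT},\ \sqrt{TL},\ \sqrt{N_mL},\ L\}. \tag{8}
$$

If $N_m\le T$, apply Lemma 1 to $Y_m^{11\prime}$ and $Y_m^{21\prime}$, using (5) with $p\le T$ and $q\le N_m$. By (8), for large $K$ the distance in that lemma is at most $1/2$. This proves (7) for $a=1$. Exchanging the two blocks proves it for $a=2$.

If $N_m>T$, apply Lemma 1 to $Y_m^{a1}$ and $Y_m^{a2}$, now with $p\le N_m$ and $q\le T$. It gives $\|\hat W_m^{a\prime}v\|\ge\|v\|/2$ for $v$ in the row space of $X_m^{a1}$. Also $\|U^{a\prime}E_m^{a1}\|\le\lambda_m/4$, by (5) and (8). Hence $U^{a\prime}Y_m^{a1}\hat W_m^a$ has $r_m$ singular values at least $\lambda_m/4$.

For a unit vector $u\in\mathbb R^{r_m}$, we can therefore choose $w$ with $\|w\|\le4/\lambda_m$ such that $y=Y_m^{a1}\hat W_m^aw$ satisfies $U^{a\prime}y=u$. The component of $y$ orthogonal to $U^a$ has norm at most $4\|E_m^{a1}\|/\lambda_m$. Since $y$ lies in the span of $\hat U_m^a$,
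$$
\|\hat U_m^{a\prime}U^au\|\ge\frac{y'U^au}{\|y\|}\ge\big(1+16\|E_m^{a1}\|^2/\lambda_m^2\big)^{-1/2}.
$$
Finally, $\|E_m^{a1}\|^2\le C_s(N_m+L)\le C_s(N_m+\lambda_m^2)$. This proves (7).

**Step 2: the rank tests.** Condition on the blocks with $b\le2$, which determine every $\hat U_m^a$. Write $\mathbf Z^a=\mathbf X^a+\mathbf G^a$, with diagonal blocks $X_m^{a3\prime}\hat U_m^a$ and $E_m^{a3\prime}\hat U_m^a$, respectively.

By Assumption 3, $\mathbf G^1$ and $\mathbf G^2$ are independent. They are also standard. Indeed, $u'\mathbf G^av$ is a linear form in $E$ whose coefficients have squared norm $\sum_m\|u_m\|^2\|v_m\|^2\le\|u\|^2\|v\|^2$.

Put $\mu^2=\min_m\lambda_m^4/(\lambda_m^2+N_m)$, the minimum being over groups with $r_m\ge1$. By (7), both $\mathbf X^1$ and $\mathbf X^2$ have column space $\prod_{m\in S}V_m$, and their nonzero singular values are at least $\mu/C_s$. By (6), $J\mathbf X^1$ and $J\mathbf X^2$ have the same column space, of dimension $d_S$. Their nonzero singular values are at least $\lambda_*=\mu\sqrt\Delta/C_s$.

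Let $R=\sqrt{TL}+L$. Condition (3) gives $\lambda_*^2\ge KR/C_s$. Apply (5) to $J\mathbf G^1$ and $J\mathbf G^2$, with $p\le(s+1)T$ and $d,q\le s(s+1)$. This gives $\eta_1\le C_s\sqrt L$ and $\eta_2\le C_sR$.

Choose $K_0$ so that $\eta_2\le K_0R=\tau$. Then choose $K$ so that $\eta_1\le\lambda_*/2$ and $\lambda_*^2/4>2\tau$. Lemma 1 gives $\operatorname{rk}_\tau Q_S=d_S$. ∎

### D. Proof of Theorem 2

Let a bar denote restriction to the third set of periods, and put $\bar\lambda_m=\sigma_{r_m}(\bar X_m)\ge\lambda_m$. Lemma 2 gives $\|\bar E_m\|^2\le C_s(N_m+T+L)$. Condition (4) gives $\lambda_m^2\ge\sqrt K\max\{N_m,T+L\}$.

Choose first $K_0$ and then $K$ large. By Weyl's inequality, exactly $r_m$ singular values are retained, and $\bar\lambda_m/2\le\hat\lambda_m\le2\bar\lambda_m$.

Apply Lemma 1 with both matrices equal to $\bar Y_m$. We may take $\eta_1=C_s\sqrt{T+L}$ and $\eta_2=\|\bar E_m\|^2$, and neither choice needs independence. It follows that each $Z_m^a$ is within $\epsilon$, in spectral norm, of an orthonormal basis of $V_m$, where
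$$
\epsilon^2=C_s\max_m\big\{(T+L)/\bar\lambda_m^2+N_m^2/\bar\lambda_m^4\big\}.
$$
By (6), $J\mathbf Z^a$ has $d_S$ singular values at least $\sqrt\Delta/(4s)-\epsilon$, and the others are at most $\epsilon$.

For large $K_0$ we have $\epsilon^2\le\tau$, while (4) gives $\tau\le16K_0\Delta/K$. For large $K$, therefore, $\tau<(\sqrt\Delta/(4s)-\epsilon)^2$, and $\operatorname{rk}_\tau Q_S=d_S$. ∎

### E. Proof of Theorem 3

We use the mixture method (Ingster and Suslina, 2003). In each case we construct two priors with different patterns. Each gives probability at least $0.95$ to $\mathcal C(\lambda,\Delta)$, and the induced laws of the data are within total variation distance $0.1$. This implies the stated error probability. For the total variation bound, a small $\chi^2$ divergence suffices.

If $\gamma$ is an average of $q$ independent signs, we use
$$
\mathbb Ee^{t\gamma}\le e^{t^2/(2q)},\qquad\mathbb Ee^{t\gamma^2}\le(1-2t/q)^{-1/2}\quad(0\le t<q/2). \tag{9}
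$$

**Weak factors.** Suppose $\lambda^2\le c\sqrt{nT}$. Compare the model without factors with the model in which only $X_1=\lambda uv'$ is nonzero. The entries of $u$ and $v$ are independent signs times $\sqrt{2/n}$ and $\sqrt{3/T}$, respectively. With stars denoting independent copies, (9) gives
$$
1+\chi^2=\mathbb E\exp\{\lambda^2(u'u^*)(v'v^*)\}\le\{1-36\lambda^4/(nT)\}^{-1/2}.
$$
This is close to one for small $c$.

**Construction for the remaining cases.** Put $\ell=\log M$, $R_0=\sqrt{T\ell}+\ell$ and $\eta^2=6\Delta\le3$. Let $f$ have unit length on each third of the periods. Let $\mathcal W$ consist of the vectors supported on the last third and orthogonal to $f$. Its dimension is $q=T/3-1\ge T/6$.

For $w\in\mathcal W$ with $\|w\|\ge1$, put $f_w=f+\eta w$. On the last third, its correlation with $f$ is at most $(1+6\Delta)^{-1/2}\le1-\Delta$. Under the null, $f$ is the only factor and acts on all groups. Under the alternative, one group has $f_w$ in place of $f$, so there is no global factor.

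For part (i), choose that group uniformly. Give $w$ independent coordinates $\pm q^{-1/2}$ in an orthonormal basis of $\mathcal W$. Let $\mathcal L_w$ be the likelihood ratio for the data of that group, and put $\gamma=w'w^*$. Suppose that
$$
\mathbb E_0\mathcal L_w\mathcal L_{w^*}\le e^{y\gamma+x\gamma^2},\qquad0\le y\le x\le\epsilon R_0, \tag{10}
$$
for a small constant $\epsilon$.

If $\ell\ge T$, the right side is at most $M^{4\epsilon}$. If $\ell<T$, then $x\le2\epsilon\sqrt{T\ell}$. Cauchy–Schwarz and (9) then bound its expectation by $e^{x^2/q}(1-4x/q)^{-1/4}\le M^{C\epsilon}$. Likelihood ratios for different groups are independent under the null. Hence
$$\chi^2\le(M^{C\epsilon}-1)/M,$$
which is small, uniformly in $M\ge2$, when $\epsilon$ is small. It remains to verify (10).

**Fixed loadings.** Suppose $\Delta\lambda^2\le c_1R_0$, where $c_1=\epsilon/12$. Give every group a fixed loading vector $b$ of length $\lambda$ on each half. Then $\mathbb E_0\mathcal L_w\mathcal L_{w^*}=\exp(12\Delta\lambda^2\gamma)$, so (10) holds.

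**Random loadings.** Suppose that $\Delta\lambda^2>c_1R_0$ and that the second condition in (i) holds with $c\le c_1/2$. Then
$$\lambda^2\le n,\qquad \Delta\lambda^4/n\le2cR_0,\qquad n\ge c_1R_0\ge c_1\ell.$$
Draw all loadings independently from $N(0,\beta)$, where $\beta=C_1\lambda^2/n$. The bound $\mathbb P(\chi_k^2\le tk)\le(et)^{k/2}$ shows that some half-group has loading norm below $\lambda$ with probability at most $2M(2e/C_1)^{n/4}$. This is below $0.05$ for a large absolute constant $C_1$.

The series in a group are now independent Gaussian vectors, with covariance $I+\beta ff'$ or $I+\beta f_wf_w'$. Whiten by the former, and put $\bar f=f/\sqrt3$. The latter becomes $I+D_w$, where
$$
D_w=a_1(\bar fw'+w\bar f')+a_2ww',\qquad a_1^2=\frac{3\beta^2\eta^2}{1+3\beta},\qquad a_2=\beta\eta^2.
$$
Put $x=3n\beta^2\eta^2\le36C_1^2cR_0$. Then $a_1^2,a_2^2\le x/n$. For small $c$, we have $x\le\epsilon R_0$ and $x/n\le1/100$. Gaussian integration gives
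$$
\mathbb E_0\mathcal L_w\mathcal L_{w^*}=\det(I-D_wD_{w^*})^{-n/2}=\{(1-a_1^2\gamma)^2-a_2^2\gamma^2\}^{-n/2}.
$$
Apply $-\log(1-z)\le z+z^2$ with $z=2a_1^2\gamma+a_2^2\gamma^2$. The last expression is then at most $\exp(na_1^2\gamma+x\gamma^2)$. This is (10), and part (i) is proved.

**Dependent errors.** The condition in (ii) implies at least one of
$$\Delta\lambda^2\le3c\ell,\qquad\Delta\lambda^2\le3cT,\qquad\Delta\lambda^4\le3cn^2.$$
The first case is covered by the fixed-loading argument. In the other two, the alternative changes group 1 and has independent $N(0,1/2)$ errors. We choose the null errors so that the two laws of the data coincide.

In the second case, use the fixed loadings $b$. Draw $w$ from the Gaussian law on $\mathcal W$ with covariance $C_1I/q$, so that $\|w\|\ge1$ with probability at least $0.95$. Under the null, add $\eta bw'$ to the errors of group 1. Their covariance then has norm at most $1/2+2\lambda^2\eta^2C_1/q$, which is at most one for small $c$.

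In the third case, fix a unit vector $w\in\mathcal W$. Give group 1 independent $N(0,\beta)$ loadings as above, and give the other groups the loadings $b$. Under the null, let the error series of group 1 be independent with covariance
$$\tfrac12I+\beta(f_wf_w'-ff').$$
The second term has norm at most $6\beta\eta$, which is at most $1/2$ for small $c$. The covariance therefore lies between $0$ and $I$. ∎

### F. Proof of Theorem 4

By Theorem 2, the pattern is correct with probability tending to one, so we take it as known. Write $|B|$ for the root mean square of the entries of $B$.

Assumption 4 implies that $\Lambda_m'\Lambda_m/N$ and $\Psi'\Psi/N$ have eigenvalues bounded above and away from zero. The same holds for the Gram matrix, divided by $T$, of the factors in any $A_m\cup A_{m'}$. Applying Lemma 3 on the full sample, with $x_m$ the projection of $x$ onto $V_m$, gives
$$
\operatorname{dist}^2(x,V_S)\le C\sum_{m\in S}\operatorname{dist}^2(x,V_m)\qquad(x\in\mathbb R^T). \tag{11}
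$$
Lemma 2 gives $\|E\|=O_p(\sqrt{NT/\delta})$.

**Step 1: consistency.** Lemma 1 and (11) show that $\hat V_S$ is consistent for $V_S$. We claim that each normalized $f_j$ is within $o_p(1)$ of a bounded linear combination of the $\check f_k$ with $S_k\supseteq S_j$.

Use induction on decreasing $|S_j|$. For a support $S$, put $V_S^+=\operatorname{span}\{f_k:S_k\supsetneq S\}$. The vectors $\check f_j$ with $S_j=S$ are orthonormal and within $o_p(1)$ of $V_S$. By the induction hypothesis, they are asymptotically orthogonal to $V_S^+$. Their number is $\dim V_S-\dim V_S^+$. They therefore span the orthogonal complement of $V_S^+$ in $V_S$ up to $o_p(1)$, which proves the claim.

Consequently, the initial fit $\check X$ satisfies $|\check X-X|=o_p(1)$, where $X=\Psi F'$. For any fit $X^\circ$ of rank at most $r$,
$$
\frac{\|Y-X^\circ\|_F^2-\|E\|_F^2}{NT}=|X^\circ-X|^2+O_p(\delta^{-1/2})|X^\circ-X|,
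$$
uniformly in $X^\circ$. Both estimators fit at least as well as $\check X$. Hence $\hat X=\hat\Psi\hat F'$ satisfies $|\hat X-X|=o_p(1)$.

**Step 2: the oracle pair is nearly stationary.** Put $\dot F=\tilde F-F$ and $\dot\Psi=\tilde\Psi-\Psi$. These are linear in $E$, and Assumption 2 gives
$$
|\dot F|+|\dot\Psi|=O_p(\delta^{-1/2}),\qquad \|\dot F'F\|/T+\|\dot\Psi'\Psi\|/N=O_p((NT)^{-1/2}).
$$
Let $\tilde X=\tilde\Psi\tilde F'$ and
$$\tilde E=Y-\tilde X=E-\dot\Psi F'-\Psi\dot F'-\dot\Psi\dot F'.$$
The normal equations are $(E_m-\dot\Lambda_mF_m')F_m=0$ and $(E-\Psi\dot F')'\Psi=0$. Expanding the products below and using the preceding bounds, together with the bound on $\|E\|$, gives
$$
\max_m|\tilde E_m\tilde F_m|/T+|\tilde E'\tilde\Psi|/N=O_p(\delta^{-1}). \tag{12}
$$

**Step 3: alignment.** Put $\rho=|\hat X-\tilde X|=o_p(1)$. With probability tending to one, the oracle pair satisfies the same Gram matrix bounds as the true pair, and hence also (11).

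Each $\hat X_m$ then has rank $r_m$, and the span of $\hat F_m$ is within $C\rho$ of that of $\tilde F_m$. The space $W_j=\operatorname{span}\{\hat f_k:S_k\supseteq S_j\}$ has dimension $g(S_j)$. It lies in the span of $\hat F_m$ for every $m\in S_j$. By (11), it is within $C\rho$ of the corresponding oracle space.

Let column $j$ of $\hat FH$ be the projection of $\tilde f_j$ onto $W_j$. Then $H$ has the admissible zero pattern, and $|\hat FH-\tilde F|\le C\rho$. Each principal submatrix of $H$ indexed by $A_m$ is therefore invertible. Since $H$ is block triangular when the factors are ordered by support, it is invertible too.

Apply this transformation and keep the same notation. The identity $\hat\Lambda_m=\hat X_m\hat F_m(\hat F_m'\hat F_m)^{-1}$ then gives
$$
d:=|D_\Psi|+|D_F|\le C\rho,\qquad D_\Psi=\hat\Psi-\tilde\Psi,\quad D_F=\hat F-\tilde F.
$$

**Step 4: comparison with the oracle.** Let $\hat E=Y-\hat X$. We have
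$$NT\rho^2=\langle\tilde E,\hat X-\tilde X\rangle-\langle\hat E,\hat X-\tilde X\rangle$$
and
$$
\hat X-\tilde X=D_\Psi\tilde F'+\tilde\Psi D_F'+D_\Psi D_F'=D_\Psi\hat F'+\hat\Psi D_F'-D_\Psi D_F'.
$$
Use the first expansion against $\tilde E$ and the second against $\hat E$.

The linear terms against $\tilde E$ are $O_p(NTd/\delta)$ by (12). Neither regression at $(\hat\Psi,\hat F)$ lowers (2) by more than $1/\delta$. Hence the linear terms against $\hat E$ are at most $C\delta^{-1/2}\sqrt{NT}\,d$, which is $O(NTd/\delta)$. The quadratic terms are at most
$$C(\|\tilde E\|+\|\hat E\|)\sqrt{NT}\,d^2=o_p(NT)\,d^2.$$
Thus $\rho^2\le O_p(\delta^{-1})\rho+o_p(1)\rho^2$, and $d=O_p(\delta^{-1})$. This is the first assertion.

**Step 5: limiting distributions.** Let $y_t$ and $e_t$ be the $t$th columns of $Y$ and $E$. By the stopping rule or global optimality, $\hat\varphi_t$ is within $O_p(\delta^{-1})$ of the regression coefficient of $y_t$ on $\hat\Psi$. Replacing $\hat\Psi$ by $\tilde\Psi$ costs $O_p(d)$. Hence
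$$
\hat\varphi_t-\varphi_t=(\tilde\Psi'\tilde\Psi)^{-1}\tilde\Psi'(e_t-\dot\Psi\varphi_t)+O_p(\delta^{-1}).
$$
Step 2 gives $\tilde\Psi'\dot\Psi/N=O_p(\delta^{-1})$. The contribution of group $m$ to $\dot\Psi'e_t/N$ is
$$N^{-1}(F_m'F_m)^{-1}\sum_u\varphi_{m,u}\sum_{i\text{ in group }m}e_{iu}e_{it}.$$
Under independence, the term $u=t$ is $O_p(T^{-1})$. The remaining terms are centered and uncorrelated, and they total $O_p((NT)^{-1/2})$. Therefore
$$
\hat\varphi_t-\varphi_t=(\Psi'\Psi)^{-1}\Psi'e_t+O_p(\delta^{-1}).
$$
Exchanging the roles of series and periods gives
$$
\hat\psi_{m,i}-\psi_{m,i}=(F_m'F_m)^{-1}\sum_t\varphi_{m,t}e_{it}+O_p(\delta^{-1}).
$$
The leading terms have covariances $\Omega_t\asymp N^{-1}I$ and $\Xi_i\asymp T^{-1}I$, and they satisfy Lyapunov's condition. The remainders are negligible under the stated growth conditions. ∎
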